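\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corD}{Corollary D}
\newtheorem*{corE}{Corollary E}
\newtheorem*{probone}{Problem 1}
\newtheorem*{probtwo}{Problem 2}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{examplenn}{Example}

\title[Smooth functions on closed domains]{Extending smooth functions from
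closed domains:\\ Whitney's problem and roots of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask on which compact domains every function that is smooth up to the
boundary extends smoothly to the ambient space. We give a necessary and
sufficient condition for all plane domains bounded by finitely many disjoint
Jordan curves, and for all domains in $\R^d$ that are locally quasiconformal
images of a ball. Nearby points $x,y$ must be joined by a path whose
coordinates are roots of monic polynomials of a fixed degree, with coefficients
travelling a distance $O(|x-y|)$. In degree one this is Whitney's condition of
1934. The condition also has a purely metric form. For an arbitrary domain we
show that all smooth functions extend as soon as all of them are H\"older
continuous. For arbitrary domains no metric characterisation exists: already
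for topological balls in $\R^3$ the property is not invariant under
$C^r$-diffeomorphisms, for any finite $r$. We deduce exact conditions for
extending bundle sections and manifold-valued maps.
\end{abstract}

\maketitle

\section{Introduction}

Whitney's extension theorem \cite{W1} identifies the families of functions on a
closed set $C\subset\R^d$ that are the partial derivatives of a smooth function
on $\R^d$: they are the \emph{Whitney jets}. If $C$ is the closure of its
interior $C^\circ$, there is a more elementary notion. Call a function
\emph{smooth on $C$} if it is smooth on $C^\circ$ and each of its derivatives
has a continuous extension to $C$. This is what can be checked from inside, and
it is the notion on which Roberts and Schmeding \cite{RS} base their extension
theorems for sections of vector bundles and for manifold-valued maps.

They distinguish two obstacles. A smooth function on $C$ need not define a
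Whitney jet (the \emph{recognition problem}), and the jets need not admit a
continuous linear extension (the \emph{operator problem}). They impose one
sufficient condition against each obstacle, and ask under which conditions
extension operators exist. For the operator problem there are necessary and
sufficient analytic conditions, due to Tidten \cite{Ti} and Frerick \cite{Fr};
see also \cite{GU}. This article is about the recognition problem. A
\emph{domain} will be a non-empty compact set that is the closure of its
interior. It is an \emph{extension domain} if every smooth function on it is
the restriction of a smooth function on the ambient space.

\begin{probone}
Which domains are extension domains?
\end{probone}

The question goes back to Whitney \cite{W2}. He showed that it suffices for
nearby points $x,y$ to be joined through the interior by a path of length
$\ell\le A|x-y|$. For smooth functions the weaker bound $\ell^p\le A|x-y|$, with
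any fixed $p$, is enough \cite[Proposition~2.16]{Bi}. This is the condition of
having \emph{no narrow fjords} used in \cite{RS}. Some hypothesis is needed, as
an exponentially thin inward cusp shows \cite[Example~2.18]{Bi}.

For a fixed finite order of smoothness the converse was studied by Zobin. On a
bounded finitely connected plane domain, all functions with bounded derivatives
of order $k$ extend with the same regularity exactly when Whitney's condition
holds \cite{Z2}, and for general domains this equivalence fails \cite{Z1}.
Related results are in \cite{SZ} for Sobolev spaces and in \cite{FLW} for $C^1$
functions. They do not decide Problem~1, because a smooth extension may lose any
number of derivatives. We know of no earlier necessary and sufficient geometric
condition, even for Jordan domains. The following example shows that the two
obvious candidates are both wrong.

\begin{examplenn}
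Consider a horn
\begin{equation}\label{eq:horn}
 D=\{(s,z)\in\R^2 : 0\le s\le 1,\ 0\le z-g(s)\le\tau(s)\},
\end{equation}
where $g$ is H\"older continuous and $\tau$ is continuous and strictly
increasing, with $\tau(0)=0$. Any two points $x,y$ of $D$ are joined by a curve
of diameter at most a power of $|x-y|$. For $g(s)=s\sin(1/s)$ and $\tau(s)=s^2$
the tip cannot be reached by a rectifiable curve, and yet $D$ is an extension
domain (Example~\ref{ex:sin}). For other choices, with $g$ H\"older of every
exponent below $1$, it is not (Proposition~\ref{prop:horn}). So length is too
fine a measure of a path, and diameter is too coarse.
\end{examplenn}

Before looking for a quantity between the two, one should ask whether there can
be one.

\begin{probtwo}
Does the property of being an extension domain depend only on the metric
geometry of the domain?
\end{probtwo}

\subsection*{Statement of results}

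All paths are absolutely continuous and defined on $[0,1]$. A path in $C$ is
\emph{admissible} if it lies in $C^\circ$ for all but finitely many parameter
values. A \emph{convoy of size $n$} for a path $\gamma$ is a tuple
$(\gamma_1,\dots,\gamma_n)$ of paths in the ambient space, with a common
starting point and with $\gamma_n=\gamma$. Its \emph{cost} is
\begin{equation}\label{eq:cost}
 \sum_{j=1}^n\int_0^1\Big(\prod_{i<j}\dist\big(\gamma_i(t),\gamma_j(t)\big)\Big)
 |\dot\gamma_j(t)|\dd t .
\end{equation}
Thus $\gamma_1$ pays for its length in full, and each later path travels cheaply
while it is close to an earlier one. Let $\ell_n(\gamma)$ be the infimum of
these costs. We say that $C$ has \emph{short convoys} if there are $n$, $A$ and
$\delta>0$ such that any $x,y\in C^\circ$ with $\dist(x,y)<\delta$ are joined by
an admissible path $\gamma$ with $\ell_n(\gamma)\le A\dist(x,y)$.

A \emph{quasiconformal cell} in $\R^d$, $d\ge2$, is the image of the closed unit
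ball under a homeomorphism that is quasiconformal on the open ball. A domain $C$
is \emph{covered by quasiconformal cells} if each of its points has a
neighbourhood in $C$ that is such a cell. In the plane this is no restriction on
the regularity of the boundary: by the theorems of Riemann and Carath\'eodory it
holds for every domain bounded by finitely many disjoint Jordan curves.

\begin{thmA}
Let $C\subset\R^d$ be a domain covered by quasiconformal cells, for instance any
plane domain bounded by finitely many disjoint Jordan curves. The following are
equivalent.
\begin{enumerate}
\item $C$ is an extension domain.
\item There are $n$ and $A$ such that any two sufficiently close points
$x,y\in C^\circ$ are joined by an admissible path $\gamma$ for which each
coordinate $u$ of $\gamma-x$ satisfies an equation
\[
 u(t)^n+a_1(t)u(t)^{n-1}+\dots+a_n(t)=0,
\]
where $a=(a_1,\dots,a_n)$ is a path in $\R^n$ that starts at $0$ and has length
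at most $A|x-y|$.
\item $C$ has short convoys.
\end{enumerate}
For an arbitrary domain in $\R^d$, \textup{(2)} and \textup{(3)} are equivalent
and imply \textup{(1)}.
\end{thmA}

For $n=1$ we recover Whitney's condition. The absence of narrow fjords gives
(2) with the binomials $X^p-u(t)^p$. It gives (3) with convoys in which all
paths except $\gamma$ stand still.

Without any hypothesis on the domain there is an analytic answer to Problem~1.
Of the infinitely many conditions in the definition of a Whitney jet, only the
one of order zero matters.

\begin{thmB}
A domain $C\subset\R^d$ is an extension domain if and only if every smooth
function on $C$ is H\"older continuous, with an exponent that may depend on the
function.
\end{thmB}

In this generality the analytic condition cannot be replaced by a metric one.

\begin{thmC}
For every $d\ge3$ there is a domain $C\subset\R^d$, homeomorphic to the closed
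ball, with the following properties. It is not an extension domain, but for
every finite $r\ge1$ there is a bi-Lipschitz $C^r$-diffeomorphism $\Phi$ of
$\R^d$ such that $\Phi(C)$ is an extension domain.
\end{thmC}

Thus the answer to Problem~2 is negative in general, and the hypothesis of
Theorem~A cannot be dropped. Under that hypothesis the answer is positive.

\begin{corD}
\begin{enumerate}
\item Let $C,C'\subset\R^d$ be domains that are bi-Lipschitz homeomorphic for
the Euclidean distance, and let $C$ be covered by quasiconformal cells. Then
either both are extension domains or neither is.
\item A plane domain $C$ bounded by a rectifiable Jordan curve is an extension
domain if and only if there are $A,\theta>0$ such that any $x,y\in C^\circ$ lie
in a continuum in $C$ of diameter at most $A|x-y|^\theta$.
\end{enumerate}
\end{corD}

Finally we return to the questions of Roberts and Schmeding. A domain $C$ has
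\emph{at worst polynomial outward cusps} if, for some $r$ and all small $\eps$,
each set $C\cap B(x,\eps)$ with $x\in C$ contains a ball of radius $\eps^r$.
This is their hypothesis for the operator problem. Keeping it, we obtain the
exact replacement for their condition on fjords.

\begin{corE}
Let $C$ be a domain in a Riemannian manifold $M$, with at worst polynomial
outward cusps and covered by quasiconformal cells in charts. The latter holds
for every compact topological surface with boundary in a surface $M$. Let
$E\to M$ be a vector bundle of positive rank and $N$ a manifold of positive
dimension. The following are equivalent.
\begin{enumerate}
\item $C$ has short convoys.
\item The restriction map $\Gamma_c(M,E)\to\Gamma(C,E)$ has a continuous linear
section.
\item The restriction map $C^\infty(M,N)\to C^\infty(C,N)$ has a continuous
local section through every point of $C^\infty(M,N)$.
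\end{enumerate}
Condition \textup{(1)} implies \textup{(2)} and \textup{(3)} without the
hypothesis on cells.
\end{corE}

The polynomials in Theorem~A come from duality. We test the extension property
on functions that are polynomial between nested walls separating $x$ from $y$.
The resulting inequality between moments is dual to the existence of a short
path of polynomials. Conversely, integration by parts against such a path gives
a Lipschitz estimate, and Theorem~B applies. Gluing polynomials across cuts is
a device from \cite{Z2,SZ}. The walls are obtained by the length--area method
that underlies the Gehring--Hayman theorem \cite{GH} and the slice property of
Buckley and Koskela \cite{BK}.

We leave open whether short convoys are necessary for plane domains with
infinitely many holes, and we add nothing to the operator problem for jets.

Section~\ref{sec:prelim} collects notation and the known results that we use,
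and Section~\ref{sec:holder} proves Theorem~B. Section~\ref{sec:convoy} relates
convoys to polynomials and to smooth functions. Theorem~A and Corollary~D are
proved in Section~\ref{sec:A}, Theorem~C in Section~\ref{sec:C}, and
Corollary~E in Section~\ref{sec:E}.

\section{Preliminaries and Notation}\label{sec:prelim}

\begin{setup}[Notation and conventions]
The letter $A$ denotes a positive constant that may change from line to line.
The length of a path is $\ell(\gamma)$. The norm $|p|$ of a polynomial is the
sum of the absolute values of its coefficients. A \emph{polynomial path of
degree $n$} is a path $t\mapsto p_t$ of real monic polynomials of degree $n$
with $p_0=X^n$. Manifolds are finite-dimensional, Hausdorff and
$\sigma$-compact, and smoothness on a domain in a manifold is tested in charts.

For a domain $C\subset\R^d$ the smooth functions on $C$ form a Fr\'echet space
$C^\infty(C)$, with norms $\|f\|_k=\max_{|\alpha|\le k}\sup_C|\partial^\alpha f|$.
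For $x,y\in C$ and $k\ge1$ put
\[
 \sigma_k(x,y)=\sigma_k^C(x,y)=\sup\{|f(x)-f(y)| : f\in C^\infty(C),\ \|f\|_k\le1\}.
\]
The Taylor polynomial of $f$ at $x\in C$ is
$T^m_xf(y)=\sum_{|\alpha|\le m}\partial^\alpha f(x)(y-x)^\alpha/\alpha!$.
\end{setup}

We use Whitney's theorem in the following form.

\begin{theorem}[\cite{W1}]\label{thm:whitney}
Let $f\in C^\infty(C)$ and let $S\subset C$ be compact. Suppose that
\[
 \partial^\alpha f(y)-T_x^q(\partial^\alpha f)(y)=o(|x-y|^q)
\]
uniformly for $x,y\in S$, for all $\alpha$ and $q$. Then there is a smooth
function on $\R^d$ that agrees with $f$ on $S$, together with all derivatives.
\end{theorem}

\begin{setup}[Quasiconformal cells]\label{qc}
Let $D\subset\R^d$ be a quasiconformal cell and $x,y\in D^\circ$ distinct. After
a M\"obius transformation, $D$ is parametrised by a homeomorphism $\varphi$
defined on $\overline{\HH}\cup\{\infty\}$, where $\HH=\{w_d>0\}$ is the upper
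half-space, with
\[
 x=\varphi(e_d),\qquad y=\varphi(e^Te_d),\qquad T>0 .
\]
The map $\varphi$ is $K$-quasiconformal on $\HH$, with $K$ independent of $x$
and $y$, and $\varphi(\HH)=D^\circ$. Let $S_t$ be the closed hemisphere
$\{w\in\overline{\HH}:|w|=e^t\}$. We need three standard facts.
\begin{enumerate}
\item[(Q1)] We have $\varphi\in W^{1,d}_{\rm loc}(\HH)$ and
$\|\varphi'\|^d\le K|\det\varphi'|$ almost everywhere \cite{Va}. Hence
$\int_\HH|\nabla(h\circ\varphi)|^d\le K\int_D|\nabla h|^d$ for Lipschitz $h$.
\item[(Q2)] There is $c=c(K,d)>0$ such that
$|\varphi(e^se_d)-\varphi(e^te_d)|\le\frac12\dist(\varphi(e^te_d),\partial D)$
whenever $|s-t|\le c$ \cite[Theorem~18.1]{Va}.
\item[(Q3)] If $F\in W^{1,d}_{\rm loc}(\HH)$ is continuous on $\overline\HH$,
then $\int_\R(\osc_{S_t}F)^d\dd t\le A\int_\HH|\nabla F|^d$. This is Morrey's
inequality on the $(d-1)$-dimensional hemispheres, integrated in $t$.
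\end{enumerate}
\end{setup}

\section{From H\"older estimates to Whitney jets}\label{sec:holder}

The next proposition reduces all extension questions to estimates for
$\sigma_k$. We state it for a compact subset so that it can be used in charts.

\begin{proposition}\label{prop:holder}
Let $C\subset\R^d$ be a domain and $S\subset C$ compact. Suppose that
$\sigma_k(x,y)\le A|x-y|^\theta$ for some $k\ge1$, some $\theta\in(0,1]$ and all
sufficiently close $x,y\in S$. Then every $f\in C^\infty(C)$ agrees on $S$,
together with all derivatives, with a smooth function on $\R^d$.
\end{proposition}

\begin{proof}
Fix $f$ and $m\ge k$; the constants may depend on both. Let $x,y\in S$, let
$\delta=|x-y|>0$ be small, and put $\rho=\delta^{\theta/(2k)}$, so that
$2\delta\le\rho\le1$. Consider the smooth function $h(z)=T^m_zf(y)$ on $C$. Its
derivatives telescope:
\[
 \partial_jh(z)=\sum_{|\alpha|=m}\partial^{\alpha+e_j}f(z)\frac{(y-z)^\alpha}{\alpha!}.
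\]
Hence $|\partial^\beta h|\le A\rho^{m+1-|\beta|}$ on $C\cap B(y,\rho)$ for
$1\le|\beta|\le k$.

Put $\lambda=|h(x)-h(y)|=|f(y)-T^m_xf(y)|$ and suppose that
$\lambda>\rho^{m+1}$. Let $\chi$ be a fixed smooth function supported in
$B(0,1)$ and equal to $1$ on $\overline B(0,\frac12)$, and set
\[
 g(z)=\chi\Big(\frac{z-y}{\rho}\Big)\sin\Big(\frac{h(z)-h(y)}{\lambda}\Big).
\]
The derivatives of $h/\lambda$ of order $j\in\{1,\dots,k\}$ are at most
$A\rho^{-j}$ on $C\cap B(y,\rho)$. Therefore $\|g\|_k\le A\rho^{-k}$, and
\[
 \sin 1=|g(x)-g(y)|\le A\rho^{-k}\delta^\theta=A\delta^{\theta/2}.
\]
This is false for small $\delta$. So for small $\delta$ we have
\[
 |f(y)-T^m_xf(y)|\le\delta^{(m+1)\theta/(2k)}.
\]
Given $q$, choose $m\ge q$ so large that the exponent is at least $q+1$. Since
$T^m_xf(y)-T^q_xf(y)=O(\delta^{q+1})$, we get $f(y)-T^q_xf(y)=O(\delta^{q+1})$.
The same applies to every derivative of $f$, and Theorem~\ref{thm:whitney}
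finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem B]
Restrictions of smooth functions to $C$ are Lipschitz. Conversely, if all smooth
functions on $C$ are H\"older, then $C^\infty(C)$ is the union of the closed
absolutely convex sets
\[
 \{f: |f(x)-f(y)|\le j|x-y|^{1/j}\text{ for all }x,y\in C\},\qquad j\ge1 .
\]
By Baire's theorem one of them is a neighbourhood of $0$. This is the hypothesis
of Proposition~\ref{prop:holder} with $S=C$.
\end{proof}

\section{The convoy condition}\label{sec:convoy}

We call the product in the $j$-th term of \eqref{eq:cost} the \emph{weight} of
$\gamma_j$. The following properties will be used repeatedly.

\begin{lemma}\label{lem:basic}
Let $\gamma$ be a path starting at $x$ in a Riemannian manifold.
\begin{enumerate}
\item $\ell_1(\gamma)=\ell(\gamma)$ and $\ell_{n+1}(\gamma)\le\ell_n(\gamma)$.
\item An $L$-Lipschitz map, $L\ge1$, multiplies the cost of a convoy of size $n$
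by at most $L^n$.
\item For every $r\in(0,1]$, a convoy for $\gamma$ of size $n$ and cost at most
$\eps$ stays within distance $n(r+\eps r^{1-n})$ of $x$. In particular it stays
within distance $2n\eps^{1/n}$ if $\eps\le1$.
\item In $\R^d$ we have $\ell_{n+m}(\gamma)\le(\diam\gamma)^m\ell_n(\gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), repeat the last path; the copy has weight zero. Part (2) is immediate.
For (3), suppose that $\gamma_1,\dots,\gamma_{j-1}$ stay within distance $R$ of
$x$. Beyond distance $R+r$ the weight of $\gamma_j$ is at least $r^{n-1}$, so
$\gamma_j$ covers a length of at most $\eps r^{1-n}$ there. Now use induction on
$j$. For (4), apply the nearest-point projection onto
$\overline B(x,\diam\gamma)$ to a convoy, and put $m$ constant paths in front.
\end{proof}

The next lemma is the link between the metric and the algebraic condition.
Statement (ii) is the one that interacts with smooth functions.

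\begin{lemma}\label{lem:roots}
For a path $u$ in $\R$ with $u(0)=0$, consider these statements.
\begin{enumerate}
\item[(i)] There is a polynomial path $q$ of degree $n$ with $q_t(u(t))=0$ for
all $t$ and $\ell(q)<\eps$.
\item[(ii)] There is a polynomial path $p$ of degree $n$ with
$\ell(p)+\int_0^1|p_t(u(t))||\dot u(t)|\dd t<\eps$.
\item[(iii)] $\ell_n(u)<\eps$.
\end{enumerate}
Each implies the other two, with $(n,\eps)$ replaced by $(n',A\eps)$. Here $n'$
depends only on $n$, and $A$ only on $n$ and an upper bound for $\eps$.
\end{lemma}

\begin{proof}
(i)$\Rightarrow$(ii). The coefficients of $q$ are bounded, and hence so is $u$.
Differentiating $q_t(u(t))=0$ gives $|q_t'(u)||\dot u|=|\dot q_t(u)|\le
A|\dot q_t|$, where the prime is the derivative in $X$. Take $p=q'/n$.

(ii)$\Rightarrow$(iii). The coefficients of $p$ are bounded, so $|p_t(X)|\ge1$
for $|X|\ge A$. It follows that $|u|\le A$. Replacing $p$ by a fine polygonal
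interpolation preserves (ii), so we may assume that $p$ is piecewise affine in
$t$. Then the complex roots of $p_t$ and of its derivatives can be labelled
continuously, and on either side of each $t_0$ they are convergent Puiseux
series in $|t-t_0|$. So they are bounded, absolutely continuous paths in
$\mathbb C$, all starting at $0$.

For $1\le i\le n$ call the $i$ roots of $p_t^{(n-i)}$ the $i$-th generation, and
let $u$ alone form generation $n+1$. List all these paths in order of
generation. For $\zeta$ in generation $i\le n$, differentiating
$p_t^{(n-i)}(\zeta(t))=0$ gives
\[
 |p_t^{(n-i+1)}(\zeta)||\dot\zeta|\le A|\dot p_t| .
\]
Up to a constant, $|p_t^{(n-i+1)}(\zeta)|$ is the product of the distances from
$\zeta$ to the previous generation. The remaining factors in the weight of
$\zeta$ are bounded, so $\zeta$ contributes at most $A\ell(p)$ to the cost.
Likewise the weight of $u$ is at most $A|p_t(u)|$. We have found a convoy for
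$u$ in $\mathbb C$ of cost less than $A\eps$. Take real parts and use
Lemma~\ref{lem:basic}(2).

(iii)$\Rightarrow$(i). Let $(u_1,\dots,u_n)$ be a convoy for $u$ of cost less
than $\eps$. It is bounded by Lemma~\ref{lem:basic}(3). We construct inductively
polynomial paths $q^j$ with $q^j_t(u_j(t))=0$ and $\ell(q^j)<A\eps$. Let
$p=\prod_{i<j}q^i$, so that $p=1$ for $j=1$, and let $m$ be its degree. Then
$\ell(p)\le A\eps$ and $|p_t(u_j)|\le A\prod_{i<j}|u_j-u_i|$. The polynomial
path
\[
 q^j_t(X)=(m+1)\int_{u_j(t)}^Xp_t(Y)\dd Y
\]
vanishes at $u_j(t)$, and its length is at most
$A\ell(p)+(m+1)\int|p_t(u_j)||\dot u_j|\dd t<A\eps$. Take $q=q^n$.
\end{proof}

\begin{lemma}\label{lem:product}
Let $\gamma$ be a path in $\R^d$, each of whose coordinates $u$ satisfies
$\ell_n(u)<\eps$. Then $\ell_{n^d}(\gamma)\le A\eps$, where $A$ depends only on
$n$, $d$ and an upper bound for $\eps$.
\end{lemma}

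\begin{proof}
Let $(u_{j,1},\dots,u_{j,n})$ be a convoy of cost less than $\eps$ for the
$j$-th coordinate. For $\iota\in\{1,\dots,n\}^d$ put
$\gamma_\iota=(u_{1,\iota_1},\dots,u_{d,\iota_d})$, and order these paths
lexicographically. The last one is $\gamma$. For each $j$, the predecessors of
$\gamma_\iota$ include the paths obtained by lowering $\iota_j$ alone. The
product of the distances to these is the weight of $u_{j,\iota_j}$. All other
distances are bounded, by Lemma~\ref{lem:basic}(3). Since
$|\dot\gamma_\iota|\le\sum_j|\dot u_{j,\iota_j}|$, each $\gamma_\iota$
contributes at most $A\eps$ to the cost.
\end{proof}

We can now bound smooth functions along a path by the cost of a convoy. The
other members of the convoy may leave the domain, since $f$ is only ever
evaluated on $\gamma$.

\begin{proposition}\label{prop:upper}
For each $n$ and $d$ there are $k$ and $A$ with the following property. If
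$C\subset\R^d$ is a domain and $\gamma$ is an admissible path from $x$ to $y$
with $\ell_n(\gamma)<\eps\le1$, then $\sigma_k(x,y)\le A(\eps+|x-y|)$.
\end{proposition}

\begin{proof}
Assume that $x=0$, and write $\gamma=(u_1,\dots,u_d)$. By
Lemmas~\ref{lem:basic}(2) and~\ref{lem:roots} there are polynomial paths
$p^1,\dots,p^d$, of a common degree $m$ depending only on $n$, with
\[
 \ell(p^j)+\int_0^1|p^j_t(u_j)||\dot u_j|\dd t\le A\eps .
\]
The path $\gamma$ is bounded by Lemma~\ref{lem:basic}(3). Put $k=dm+1$. For
$f\in C^\infty(C)$ with $\|f\|_k\le1$, define
\[
 G(t,z)=\sum_{\alpha\in\{0,\dots,m\}^d}(-1)^{|\alpha|}
 \Big(\prod_{j=1}^d\frac{(p^j_t)^{(m-\alpha_j)}(z_j)}{m!}\Big)\partial^\alpha f(z).
\]
For a polynomial $p$ of degree $m$ and a function $h$ of one variable we have
\[
 \Big(\sum_{i=0}^m(-1)^ip^{(m-i)}h^{(i)}\Big)'=(-1)^mp\,h^{(m+1)} .
\]
Applied in the $j$-th variable, this shows that $\partial G/\partial z_j$ is a
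sum of terms each containing the factor $p^j_t(z_j)$. The function
$t\mapsto G(t,\gamma(t))$ is continuous, and it is locally absolutely continuous
outside a finite set, with
\[
 \Big|\frac{\mathrm d}{\mathrm dt}G(t,\gamma(t))\Big|
 \le A\sum_j\big(|\dot p^j_t|+|p^j_t(u_j)||\dot u_j|\big).
\]
Hence $|G(1,y)-G(0,x)|\le A\eps$.

As $p^j_0=X^m$, we have $G(0,x)=f(x)$. In $G(1,y)$ the term with $\alpha=0$ is
$f(y)$. Every other term has a factor $(p^j_1)^{(m-\alpha_j)}(y_j)$ with
$\alpha_j\ge1$. This factor is at most $A(\eps+|y|)$, because
$|p^j_1-X^m|\le A\eps$.
\end{proof}

\begin{example}\label{ex:sin}
Let $D$ be the horn \eqref{eq:horn} with $g(s)=s\sin(1/s)$ and $\tau(s)=s^2$. At
$s=1/(\pi(m+\frac12))$ all points of $D$ have $z=(-1)^ms+O(s^2)$. So no
non-constant rectifiable curve in $D$ ends at the origin, and $D$ violates the
fjord condition.

Use the coordinates $s$ and $w=z-g(s)$. Two interior points $x,y$ are joined by
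an interior path $\gamma=(s,w+g(s))$ along which $s$ and $w$ are monotone. Since
$g$ is $\frac12$-H\"older, $\diam\gamma\le A|x-y|^{1/2}$. Let $\gamma_1$ first
move straight from $x$ to the initial value of $(s,w)$, while $\gamma$ waits,
and then follow $(s,w)$. As $|g|\le s$ and $|g'|\le2/s$, the convoy
$(\gamma_1,\gamma)$ has bounded cost. Lemma~\ref{lem:basic}(4) gives
$\ell_4(\gamma)\le A|x-y|$. By Propositions~\ref{prop:upper}
and~\ref{prop:holder}, $D$ is an extension domain.
\end{example}

\section{Proof of Theorem A}\label{sec:A}

The main task is to reverse Proposition~\ref{prop:upper} on a quasiconformal
cell. We first construct a path together with a nested family of small walls
across it. We then use the walls to build test functions.

\subsection*{Walls in a quasiconformal cell}

\begin{lemma}\label{lem:walls}
Let $D\subset\R^d$ be a quasiconformal cell. Let $x,y\in D^\circ$ lie in a
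continuum $Z\subset D$ of diameter $\Delta$, and suppose that the segment
$[x,y]$ is not contained in $D^\circ$. Then there are points
$z_0=x,z_1,\dots,z_m=y$, numbers $\rho_i>0$ and compact sets
$D_1\subset\dots\subset D_m\subset D$ such that, for $1\le i\le m$:
\begin{enumerate}
\item $[z_{i-1},z_i]\subset D^\circ$ and $|z_i-z_{i-1}|\le\rho_i$;
\item $x\in D_i$ and $y\notin D_i$, and the boundary $W_i$ of $D_i$ relative to
$D$ lies in $\overline B(z_i,2\rho_i)$;
\item $\rho_i\le A\Delta$, $|z_i-x|\le A\Delta$ and $\sum_j\rho_j^d\le A$.
\end{enumerate}
The constant $A$ depends only on $D$. The $z_i$ lie, in order, on the image of a
hyperbolic geodesic.
\end{lemma}

\begin{proof}
Use the notation of \ref{qc}. By (Q2) and the assumption on $[x,y]$ we have
$T>c$. Choose $0=t_0<\dots<t_m=T$ with $c/2\le t_i-t_{i-1}\le c$, and put
\[
 z_i=\varphi(e^{t_i}e_d),\qquad \delta_i=\dist(z_i,\partial D),\qquad
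 \rho(t)=\diam\varphi(S_t).
\]
Applying (Q3) and (Q1) to the coordinates of $\varphi$ gives
\begin{equation}\label{eq:energy}
 \int_\R\rho(t)^d\dd t\le A .
\end{equation}

For $\Lambda>1$ let $h(z)$ be the function $\log(|z-x|/\Delta)/\log\Lambda$,
truncated below at $0$ and above at $1$. Then
$\int|\nabla h|^d\le A(\log\Lambda)^{1-d}$. For $0<t<T$ the set $\varphi(S_t)$
separates $x$ from $y$ in $D$. So it meets $Z$, on which $h=0$. If it also
leaves $B(x,\Lambda\Delta)$, then $\osc_{S_t}(h\circ\varphi)=1$. By (Q3) and
(Q1), the set of such $t$ has measure at most $A(\log\Lambda)^{1-d}$. Fix
$\Lambda$ so that this is less than $c/4$.

Each interval $(t_{i-1},t_i)$ now contains a set of measure greater than $c/4$
on which $\varphi(S_t)\subset B(x,\Lambda\Delta)$. In this set choose $s_i$ with
\[
 \rho(s_i)^d\le\frac4c\int_{t_{i-1}}^{t_i}\rho(t)^d\dd t .
\]
Put $\rho_i=\rho(s_i)$ and $D_i=\varphi(\{w\in\overline\HH:|w|\le e^{s_i}\})$,
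so that $W_i=\varphi(S_{s_i})$. Then $\rho_i\le2\Lambda\Delta$, and
$\sum\rho_i^d\le A$ by \eqref{eq:energy}.

By (Q2), both $z_{i-1}$ and the point $\varphi(e^{s_i}e_d)\in W_i$ lie within
$\delta_i/2$ of $z_i$. The wall $W_i$ also contains a point of $\partial D$, so
$\rho_i\ge\delta_i/2$. This gives (1), (2) and
$|z_i-x|\le\rho_i+\Lambda\Delta\le3\Lambda\Delta$.
\end{proof}

\subsection*{From test functions to polynomials}

\begin{proposition}\label{prop:lower}
Let $D\subset\R^d$ be a quasiconformal cell and $k\ge1$. There are $n'$, $A$ and
$\eps_0>0$ with the following property. If $x,y\in D^\circ$ and
$\sigma^D_k(x,y)<\eps\le\eps_0$, then $x$ and $y$ are joined by a polygonal path
$\gamma$ in $D^\circ$ with $\ell_{n'}(\gamma)\le A\eps$.
\end{proposition}

\begin{proof}
Translate so that $x=0$. All constants depend only on $D$ and $k$, and we
decrease $\eps_0$ as needed. Testing with the coordinate functions gives
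$|x-y|\le A\eps$. If $[x,y]\subset D^\circ$ we take this segment for $\gamma$,
so assume that it is not.

\smallskip\noindent\textbf{A small continuum joins $x$ and $y$.}
Let $0<r\le1$, and suppose that $y$ is not in the component of $x$ in the
compact set $D\cap\overline B(x,r)$. Then this set has a relatively open and
closed subset that contains $x$ but not $y$. Multiply its indicator function by
a bump function that is supported in $B(x,r)$ and equals $1$ at $x$. The result
is smooth on $D$, has $k$-th norm at most $Ar^{-k}$, and takes the values $1$ at
$x$ and $0$ at $y$. Hence $r^k\le A\eps$. Consequently $x$ and $y$ lie in a
continuum of diameter at most $A\eps^{1/k}$.

Apply Lemma~\ref{lem:walls} to this continuum. We obtain
$\rho_i\le A\eps^{1/k}\le1$, and with $n=d+2k-1$,
\begin{equation}\label{eq:sum}
 \sum_i\rho_i^{\,n+1-k}\le(\max_i\rho_i)^k\sum_i\rho_i^d\le A\eps .
\end{equation}
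Let $\gamma$ be the polygon with vertices $z_0,\dots,z_m$, and let $I_i$ be the
parameter interval of its $i$-th edge. Let $u$ be a coordinate of $\gamma$, say
the first. We show that $u$ satisfies statement (ii) of Lemma~\ref{lem:roots},
with $A\eps$ in place of $\eps$. Lemmas~\ref{lem:roots} and~\ref{lem:product}
then complete the proof.

\smallskip\noindent\textbf{The test functions.}
Let $\omega$ be a measurable function on $[0,1]$ with $|\omega|\le|\dot u|$.
Define polynomials in $\xi\in\R^d$, and moments, by
\[
 P_i(\xi)=\int_{I_i}\omega(t)(u(t)-\xi_1)^n\dd t,\qquad
 \mu_{i,l}=\int_{I_i\cup\dots\cup I_m}\omega(t)u(t)^l\dd t,
\]
where $1\le i\le m$ and $0\le l\le n$. Write $\|\mu\|=\max|\mu_{i,l}|$. Choose
smooth functions $\chi_i$, equal to $1$ near $\overline B(z_i,2\rho_i)$ and
supported in $B(z_i,4\rho_i)$, with
$|\partial^\alpha\chi_i|\le A\rho_i^{-|\alpha|}$ for $|\alpha|\le k$. Put
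\[
 f=\sum_{i=1}^m1_{D_i}(1-\chi_i)P_i .
\]
The function $1_{D_i}$ is locally constant on $D\setminus W_i$, and $1-\chi_i$
vanishes near $W_i$. So $f\in C^\infty(D)$.

The $W_i$ are closed and nowhere dense in $D$, so it suffices to estimate $f$
away from them. There, because the $D_i$ are nested, $\sum_i1_{D_i}P_i$ is
locally either zero or a tail
\[
 \sum_{j\ge i}P_j(\xi)=\sum_{l=0}^n\binom nl\mu_{i,l}(-\xi_1)^{n-l}.
\]
Its derivatives up to order $k$ are therefore at most $A\|\mu\|$. On the support
of $\chi_i$ we have $|u(t)-\xi_1|\le5\rho_i$ for $t\in I_i$, and
$\int_{I_i}|\omega|\le\rho_i$. Hence the derivatives of $\chi_iP_i$ up to order
$k$ are at most $A\rho_i^{\,n+1-k}$. By \eqref{eq:sum},
\[
 \|f\|_k\le A(\|\mu\|+1),\qquad f(y)=0,\qquad |f(x)-\mu_{1,n}|\le A\eps .
\]
Since $\sigma_k(x,y)<\eps$, there is a constant $A_1$ such that
\begin{equation}\label{eq:moments}
 |\mu_{1,n}|\le A_1\eps\,(\|\mu\|+1)\qquad\text{for every }\omega .
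\end{equation}

\smallskip\noindent\textbf{Duality.}
As $\omega$ varies, the vectors $\mu$ form a compact convex subset of
$\R^{m(n+1)}$. Let $b=(b_{i,l})$ range over the ball $\sum|b_{i,l}|\le A_1\eps$.
By \eqref{eq:moments},
\[
 \max_\mu\min_b\Big(\mu_{1,n}+\sum_{i,l}b_{i,l}\mu_{i,l}\Big)
 =\max_\mu\big(\mu_{1,n}-A_1\eps\|\mu\|\big)\le A_1\eps .
\]
The minimax theorem gives a single $b$ for which the bracket on the left is at
most $A_1\eps$ for every $\omega$. In terms of the polynomials
\[
 q_j=X^n+\sum_{i\le j}\sum_{l=0}^nb_{i,l}X^l\qquad(0\le j\le m),
\]
this bracket equals $\sum_j\int_{I_j}\omega\,q_j(u)\dd t$. Taking
$\omega=|\dot u|\sign q_j(u)$ on $I_j$, we find
\[
 \sum_{j=1}^m\int_{I_j}|q_j(u)||\dot u|\dd t\le A_1\eps,\qquad
 \sum_{j=1}^m|q_j-q_{j-1}|\le A_1\eps .
\]

We may assume $A_1\eps\le\frac12$. Then the leading coefficients of the $q_j$
lie in $[\frac12,\frac32]$. Dividing by them gives monic polynomials
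$\tilde q_j$ with $\tilde q_0=X^n$ and
$\sum|\tilde q_j-\tilde q_{j-1}|\le A\eps$. Let $p_t$ move affinely from
$\tilde q_{j-1}$ to $\tilde q_j$ during $I_j$. Then $\ell(p)\le A\eps$, and on
$I_j$ we have
\[
 |p_t(u)|\le2|q_j(u)|+A|\tilde q_j-\tilde q_{j-1}| .
\]
Since $\int_{I_j}|\dot u|\le\rho_j\le1$, it follows that
$\int_0^1|p_t(u)||\dot u|\dd t\le A\eps$, as required.
\end{proof}

\subsection*{Passage from cells to domains}

We prove the equivalence of (1) and (3) in Theorem~A on manifolds, where it will
be needed for Corollary~E.

\begin{theorem}\label{thm:main}
Let $C$ be a domain in a Riemannian manifold $M$. If $C$ has short convoys, then
it is an extension domain. If $C$ is covered by quasiconformal cells in charts,
then the converse holds.
\end{theorem}

\begin{proof}
Fix $a\in C$ and work in a chart around $a$. We use Euclidean balls $B(a,3r)$ so
small that the Riemannian and Euclidean distances are comparable on them. By
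Lemma~\ref{lem:basic}(3), a convoy of sufficiently small cost that starts in
$B(a,2r)$ stays in $B(a,3r)$. By Lemma~\ref{lem:basic}(2), its costs in the two
metrics are then comparable.

Suppose that $C$ has short convoys, and let $C_0$ be the closure of
$C^\circ\cap B(a,3r)$. This is a domain in $\R^d$ that coincides with $C$ in
$B(a,3r)$. Proposition~\ref{prop:upper} gives $\sigma_k^{C_0}(x,y)\le A|x-y|$
for all sufficiently close $x,y\in C^\circ\cap B(a,2r)$. By continuity this
holds for all sufficiently close points of $S=C\cap\overline B(a,r)$. By
Proposition~\ref{prop:holder}, each smooth function on $C$ extends near $a$. A
partition of unity gives a global extension.

Conversely, let $C$ be an extension domain, and let $D\subset C$ be a
quasiconformal cell that is a neighbourhood of $a$ in $C$. Choose $r$ so small
that $C\cap B(a,3r)\subset D$. Let $\chi$ be smooth, supported in $B(a,2r)$ and
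equal to $1$ on $B(a,r)$. For $f\in C^\infty(D)$ the function $\chi f$, extended
by zero, is smooth on $C$. So it extends to $M$, and $f$ is Lipschitz on
$D\cap B(a,r)$. Thus the continuous functionals
\[
 f\mapsto\frac{f(x)-f(y)}{|x-y|},\qquad x,y\in D\cap B(a,r),\ x\ne y,
\]
are pointwise bounded on $C^\infty(D)$. By the Banach--Steinhaus theorem there
are $k$ and $A$ with $\sigma^D_k(x,y)<A|x-y|$ for these points.
Proposition~\ref{prop:lower} now joins any two sufficiently close points of
$C^\circ\cap B(a,r)$ by a path in $C^\circ$ with $\ell_{n'}(\gamma)\le A|x-y|$.
Finitely many such balls cover $C$, and by Lemma~\ref{lem:basic}(1) one size
$n'$ serves for all of them.
\end{proof}

\begin{proof}[Proof of Theorem A]
Condition (2) is statement (i) of Lemma~\ref{lem:roots} for each coordinate of
$\gamma-x$, with $\eps$ a multiple of $|x-y|$. It is equivalent to (3) by
Lemmas~\ref{lem:basic}(2), \ref{lem:roots} and~\ref{lem:product}. The rest is
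Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary D]
(1) By invariance of domain, a bi-Lipschitz homeomorphism $C\to C'$ maps
$C^\circ$ onto $(C')^\circ$. It is quasiconformal there, so $C'$ is also covered
by quasiconformal cells. The map and its inverse extend to Lipschitz maps of
$\R^d$. By Lemma~\ref{lem:basic}(2), $C$ has short convoys if and only if $C'$
does.

(2) Necessity follows from Theorem~A and Lemma~\ref{lem:basic}(3). For
sufficiency, parametrise $C$ conformally. Join $x$ and $y$ by the segment
$[x,y]$ if it lies in $C^\circ$, and otherwise by the polygon $\gamma$ of
Lemma~\ref{lem:walls}. Then $\diam\gamma\le A|x-y|^\theta$. The polygon is
inscribed in the image of a hyperbolic geodesic. By the theorems of F.~and
M.~Riesz and of Fej\'er and Riesz \cite[Chapter~3]{Du}, that image has length at
most $\frac12\ell(\partial C)$. Lemma~\ref{lem:basic}(4) with $m\ge1/\theta$
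gives $\ell_{1+m}(\gamma)\le A|x-y|$.
\end{proof}

\section{Thin horns and the proof of Theorem C}\label{sec:C}

We first use Theorem~A to construct a plane horn that is not an extension
domain. We then take its product with an interval, and shear the product by a
function of finite smoothness.

\subsection*{A horn without short convoys}

\begin{lemma}\label{lem:somewhere}
Let $T$ be a continuous real function on an interval. Let $(q_s)$ be a family of
real monic polynomials of degree $n$, whose coefficients have bounded variation
in $s$, such that $q_s(T(s))=0$ for all $s$. Then $T$ has bounded variation on
some subinterval.
\end{lemma}

\begin{proof}
Discard the right endpoint and replace $q_s$ by its right-hand limit. The
hypotheses persist, and $q$ is now right-continuous. Suppose that
$q'_{s_0}(T(s_0))\ne0$ for some $s_0$. Then there are $c>0$ and an interval
$J=[s_0,s_0+\delta]$ such that $|q_s'|\ge c$ on $T(J)$ for all $s\in J$. For
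$s,s'\in J$ the mean value theorem gives
\[
 c|T(s)-T(s')|\le|q_s(T(s'))|=|(q_s-q_{s'})(T(s'))|\le A|q_s-q_{s'}| .
\]
So $T$ has bounded variation on $J$. Otherwise $n\ge2$, the family $q'/n$
satisfies the hypotheses, and we use induction on $n$.
\end{proof}

\begin{setup}[The horn]\label{horn}
Let $T(s)=\sum_{j\ge0}2^{-j}\dist(2^js,\mathbb Z)$ be Takagi's function. It is
H\"older continuous of every exponent below $1$ and nowhere differentiable, so
it has unbounded variation on every interval. Put $I_m=[2^{-m},2^{1-m}]$ for
$m\ge1$. There is $\eta_m>0$ with the following property.
\begin{enumerate}
\item[($*$)] No function on $I_m$ that is uniformly within $\eta_m$ of $T$ is a
root of a family $(q_s)_{s\in I_m}$ of real monic polynomials, of a fixed degree
at most $m$, whose norms and total variation are at most $m$.
\end{enumerate}
Otherwise Helly's selection theorem would give a limiting family with root $T$,
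contrary to Lemma~\ref{lem:somewhere}.

Let $g(0)=0$. On each $I_m$ let $g$ be the piecewise linear interpolant of $T$
at finitely many nodes, including the endpoints, chosen so that
$|g-T|\le\eta_m/2$. Linear interpolation at most triples a H\"older constant. So
$g$ is H\"older of every exponent below $1$, and it is locally Lipschitz on
$(0,1]$. Choose $\tau$ continuous and strictly increasing, with $\tau(0)=0$ and
$\tau\le\eta_m/2$ on $I_m$. Let $D$ be the horn \eqref{eq:horn}. It is bounded
by a Jordan curve.
\end{setup}

\begin{proposition}\label{prop:horn}
The horn $D$ is not an extension domain.
\end{proposition}

\begin{proof}
Suppose that it is. For $m\ge2$ choose $x_m,y_m\in D^\circ$ over the left and
right endpoints of $I_m$. Then $|x_m-y_m|\to0$. By Theorem~A, for large $m$
there is a path $(s(t),z(t))$ in $D$ from $x_m$ to $y_m$ such that $z(t)$ is a
root of real monic polynomials $q_t$. Their degree, norms and total variation
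are bounded independently of $m$.

For $s\in I_m$ let $t_s$ be the first time at which the path has abscissa $s$.
This is increasing in $s$, so the family $(q_{t_s})$ obeys the same bounds. Its
root $z(t_s)$ is within $\eta_m$ of $T(s)$. For large $m$ this contradicts
($*$).
\end{proof}

\subsection*{Shearing the horn}

Along a curve that is nowhere too smooth, the values of a function control its
transversal derivative. This mechanism is familiar from the Markov inequalities
of the operator problem, see \cite{Fr}. We need the following instance.

\begin{lemma}\label{lem:transversal}
For every integer $r\ge1$ there are a periodic function $\beta\in C^r(\R)$ and
constants $\vartheta\in(0,1)$ and $A$ with the following property. Let $H(v,z)$
be smooth near $\Gamma=\{(v,\beta(v)):0<v<1\}$, with all derivatives of order at
most $r+1$ bounded by $1$ on $\Gamma$. Then
\[
 \sup_\Gamma|\partial_zH|\le A\big(\sup_\Gamma|H|\big)^\vartheta .
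\]
\end{lemma}

\begin{proof}
Let $\lambda>r+3$ be an even integer with $\sqrt\lambda-1\ge\pi^{r+1}$, and put
\[
 \beta(v)=\sum_{i\ge0}\lambda^{-i(r+1/2)}\cos(\pi\lambda^iv).
\]
Let $h=\lambda^{-j}$ with $j\ge1$, and let $\Delta_h$ be the forward difference
with step $h$. Consider $\Delta_h^{r+1}\beta(v)$ for $v\in h\mathbb Z$. The
terms with $i>j$ contribute nothing. The term $i=j$ has modulus
$2^{r+1}h^{r+1/2}$. The terms with $i<j$ contribute at most
$\pi^{r+1}h^{r+1/2}\sum_{i<j}\lambda^{(i-j)/2}\le h^{r+1/2}$. Hence
\begin{equation}\label{eq:rough}
 |\Delta_h^{r+1}\beta(v)|\ge h^{r+1/2}\qquad(v\in h\mathbb Z).
\end{equation}

Put $G(v)=H(v,\beta(v))$ and $a(v)=\partial_zH(v,\beta(v))$. Then
$G^{(r)}=a\beta^{(r)}+Q$. Here $Q$ is a polynomial in
$\beta',\dots,\beta^{(r-1)}$ and the derivatives of $H$ of order at most $r$. So
$a$ and $Q$ are Lipschitz, with constants independent of $H$.

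Given $v_0\in(0,1)$, choose an interval in $(0,1)$ of length $(r+3)h$ that
contains $v_0$. It contains $r+2$ consecutive points of $h\mathbb Z$, and on it
the $r$-th derivative of $G-a(v_0)\beta$ has oscillation at most $Ah$. So at the
first of these points $|\Delta_h^{r+1}(G-a(v_0)\beta)|\le Ah^{r+1}$. With
\eqref{eq:rough} this gives
\[
 |a(v_0)|\le A\big(h^{-r-1/2}\sup|G|+h^{1/2}\big).
\]
Choose $h$ comparable to $(\sup|G|)^{1/(r+1)}$, or let $h\to0$ if $G=0$. The
lemma follows with $\vartheta=1/(2r+2)$.
\end{proof}

We also use Young's inequality \cite{Yo}. If $\kappa+\kappa'>1$, and $a$ and $g$
have finite H\"older seminorms $[a]_{\kappa'}$ and $[g]_\kappa$ on $[s,s']$,
then
\begin{equation}\label{eq:young}
 \Big|\int_s^{s'}a\dd g-a(s)\big(g(s')-g(s)\big)\Big|
 \le A(\kappa,\kappa')\,[a]_{\kappa'}[g]_\kappa|s'-s|^{\kappa+\kappa'} .
\end{equation}
Below we close this estimate by interpolation, in the spirit of the a priori
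bounds for rough transport equations in \cite{BG}.

\begin{proof}[Proof of Theorem C]
First let $d=3$. With $D$ as in \ref{horn}, put
\[
 C=\{(s,v,z):(s,z)\in D,\ 0\le v\le1\}.
\]
This is a topological ball. A smooth function on $D$ defines one on $C$, and an
extension of the latter restricts on the plane $v=\frac12$ to an extension of
the former. By Proposition~\ref{prop:horn}, $C$ is not an extension domain.

Given $r$, take $\beta$ and $\vartheta$ from Lemma~\ref{lem:transversal} and set
\[
 \Phi(s,v,z)=(s,v,z+\beta(v)).
\]
This is a bi-Lipschitz $C^r$-diffeomorphism of $\R^3$. The interior of $\Phi(C)$
consists of the points
\[
 P(s,v,w)=\big(s,v,g(s)+\beta(v)+w\big),\qquad 0<s,v<1,\quad 0<w<\tau(s).
\]
Fix $\kappa<1$ with $\kappa(1+\vartheta)>1$. Let $f$ be smooth on $\Phi(C)$ with
$\|f\|_{r+1}\le\frac12$. By Theorem~B it suffices to show that $f$ is
$\kappa$-H\"older.

Fix $w>0$ and a compact interval $J\subset(0,1)$ on which $\tau>w$. For $s\in J$
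and $0<v<1$ put
\[
 F(s,v)=f(P(s,v,w)),\qquad a(s,v)=(\partial_zf)(P(s,v,w)).
\]
Let $\Lambda$ be the supremum over $v$ of the $\kappa$-H\"older seminorms of
$F(\cdot,v)$ on $J$. It is finite because $g$ is Lipschitz on $J$. For
$s,s'\in J$ apply Lemma~\ref{lem:transversal} to
\[
 H(v,z)=f\big(s,v,z+g(s)+w\big)-f\big(s',v,z+g(s')+w\big).
\]
This gives
\[
 |a(s,v)-a(s',v)|\le A\Lambda^\vartheta|s-s'|^{\kappa\vartheta}.
\]
On the other hand,
\[
 F(s',v)-F(s,v)=\int_s^{s'}(\partial_sf)(P(\xi,v,w))\dd\xi+\int_s^{s'}a(\xi,v)\dd g(\xi).
\]
By \eqref{eq:young} with $\kappa'=\kappa\vartheta$, the right-hand side is at
most $A(1+\Lambda^\vartheta)|s-s'|^\kappa$ in modulus. So
$\Lambda\le A(1+\Lambda^\vartheta)$. Since $\vartheta<1$ and $\Lambda$ is
finite, $\Lambda$ is bounded independently of $w$ and $J$.

Now let $P(s,v,w)$ and $P(s',v',w')$ be interior points at distance $\delta$,
with $s\le s'$. Then $|w-w'|\le A\delta^\kappa$. As $\tau$ is increasing, we can
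pass from the first point to the second through the interior by changing $s$,
then $v$, then $w$. The first step changes $f$ by at most $A\delta^\kappa$, as
just shown. So do the other two, because $f\circ P$ is uniformly Lipschitz in
$v$ and $w$. Hence $f$ is $\kappa$-H\"older on the interior, and by continuity
on $\Phi(C)$.

For $d>3$ use $C\times[0,1]^{d-3}$ and $\Phi\times\mathrm{id}$. The first
argument is unchanged. The H\"older estimate holds uniformly in the additional
variables, and in those variables every smooth function is Lipschitz.
\end{proof}

\begin{remark}
The extension domain $\Phi(C)$ does not have short convoys. If it did, then so
would $C$ by Lemma~\ref{lem:basic}(2), and $C$ would be an extension domain.
\end{remark}

\section{Extension operators and the proof of Corollary E}\label{sec:E}

We give $\Gamma(C,E)$ and $C^\infty(C,N)$ the topology of uniform convergence of
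all derivatives. The spaces $\Gamma_c(M,E)$ and $C^\infty(M,N)$ carry the fine
very strong topology, as in \cite{RS}. On maps that agree outside a fixed
compact set, this is again the topology of uniform convergence of all
derivatives.

We use Frerick's theorem \cite[Theorem~3.16]{Fr}, in the form given in
\cite[Section~4]{RS}: if a closed set $F\subset\R^d$ has at worst polynomial
outward cusps, uniformly on each compact subset, then the Whitney jets on $F$
admit a continuous linear extension operator to $C^\infty(\R^d)$. The patching
argument below is that of \cite{RS}.

\begin{proof}[Proof of Corollary E]
(1)$\Rightarrow$(2). Cover $C$ by finitely many relatively compact charts
$U_i\cong\R^d$ over which $E$ is trivial. Choose $\chi_i\in C^\infty_c(U_i)$
with sum $1$ on $C$. The image $F_i$ of $C\cap U_i$ is closed in $\R^d$. It
satisfies the hypothesis of Frerick's theorem, because charts are locally
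bi-Lipschitz. By Theorem~\ref{thm:main}, every smooth section $\xi$ over $C$
defines a vector-valued Whitney jet on $F_i$. By the closed graph theorem this
jet depends continuously on $\xi$. If $\mathcal E_i$ denotes Frerick's operator
for $F_i$, applied componentwise, then
\[
 \mathcal E\xi=\sum_i\chi_i\,\mathcal E_i\xi
\]
is a continuous linear section. Its values are supported in a fixed compact set.

(1)$\Rightarrow$(3). Embed $N$ in some $\R^m$, and let $\pi$ be a smooth
retraction of a tubular neighbourhood onto $N$. Take $\mathcal E$ as above for
the trivial bundle of rank $m$. For $F\in C^\infty(M,N)$ the map
\[
 g\mapsto\pi\circ\big(F+\mathcal E(g-F|_C)\big)
\]
is defined and continuous for $g$ near $F|_C$. It is a section of the
restriction map, and it sends $F|_C$ to $F$.

(2)$\Rightarrow$(1). Let $f\in C^\infty(C)$ and $a\in C$, and choose a smooth
section $e$ of $E$ with $e(a)\ne0$. An extension of $fe|_C$ yields an extension
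of $f$ near $a$. So $C$ is an extension domain, and Theorem~\ref{thm:main}
applies.

(3)$\Rightarrow$(1). Identify a chart of $N$ with a Euclidean space, and let $F$
be the constant map with value its origin. For $f\in C^\infty(C)$ the maps
$(\eps f,0,\dots,0)$ tend to $F|_C$ as $\eps\to0$, so one of them with $\eps>0$
extends to $M$. Near $C$ the extension takes values in the chart, and its first
coordinate extends $\eps f$. Again $C$ is an extension domain, and
Theorem~\ref{thm:main} applies.
\end{proof}

\begin{remark}
In Euclidean space the hypothesis on outward cusps can be replaced by an exact
one. Tidten \cite{Ti} proved that the Whitney jets on a compact set admit a
continuous linear extension operator if and only if their Fr\'echet space has a
dominating norm. For an extension domain that space is isomorphic to
$C^\infty(C)$, by the open mapping theorem. So for $C$ as in Theorem~A, the
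restriction map $C^\infty(\R^d)\to C^\infty(C)$ has a continuous linear section
if and only if $C$ has short convoys and $C^\infty(C)$ has a dominating norm.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BG} I.~Bailleul and M.~Gubinelli, \emph{Unbounded rough drivers},
Ann. Fac. Sci. Toulouse Math. (6) \textbf{26} (2017), 795--830.

\bibitem{Bi} E.~Bierstone, \emph{Differentiable functions},
Bol. Soc. Brasil. Mat. \textbf{11} (1980), 139--189.

\bibitem{BK} S.~Buckley and P.~Koskela, \emph{Criteria for imbeddings of
Sobolev--Poincar\'e type}, Internat. Math. Res. Notices 1996, no.~18, 881--901.

\bibitem{Du} P.~L. Duren, \emph{Theory of $H^p$ spaces}, Academic Press, 1970.

\bibitem{Fr} L.~Frerick, \emph{Extension operators for spaces of infinite
differentiable Whitney jets}, J. Reine Angew. Math. \textbf{602} (2007),
123--154.

\bibitem{FLW} L.~Frerick, L.~Loosveldt and J.~Wengenroth, \emph{Continuously
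differentiable functions on compact sets}, Results Math. \textbf{75} (2020),
Paper No.~177.

\bibitem{GH} F.~W. Gehring and W.~K. Hayman, \emph{An inequality in the theory
of conformal mapping}, J. Math. Pures Appl. (9) \textbf{41} (1962), 353--361.

\bibitem{GU} A.~Goncharov and Z.~Ural, \emph{Mityagin's extension problem.
Progress report}, arXiv:1606.08606.

\bibitem{RS} D.~M. Roberts and A.~Schmeding, \emph{Extending Whitney's extension
theorem: nonlinear function spaces}, Ann. Inst. Fourier \textbf{71} (2021),
1241--1286.

\bibitem{SZ} P.~Shvartsman and N.~Zobin, \emph{On planar Sobolev
$L^m_p$-extension domains}, Adv. Math. \textbf{287} (2016), 237--346.

\bibitem{Ti} M.~Tidten, \emph{Fortsetzungen von $C^\infty$-Funktionen, welche
auf einer abgeschlossenen Menge in $\R^n$ definiert sind}, Manuscripta Math.
\textbf{27} (1979), 291--312.

\bibitem{Va} J.~V\"ais\"al\"a, \emph{Lectures on $n$-dimensional quasiconformal
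mappings}, Lecture Notes in Math. 229, Springer, 1971.

\bibitem{W1} H.~Whitney, \emph{Analytic extensions of differentiable functions
defined in closed sets}, Trans. Amer. Math. Soc. \textbf{36} (1934), 63--89.

\bibitem{W2} H.~Whitney, \emph{Functions differentiable on the boundaries of
regions}, Ann. of Math. (2) \textbf{35} (1934), 482--485.

\bibitem{Yo} L.~C. Young, \emph{An inequality of the H\"older type, connected
with Stieltjes integration}, Acta Math. \textbf{67} (1936), 251--282.

\bibitem{Z1} N.~Zobin, \emph{Whitney's problem on extendability of functions and
an intrinsic metric}, Adv. Math. \textbf{133} (1998), 96--132.

\bibitem{Z2} N.~Zobin, \emph{Extension of smooth functions from finitely
connected planar domains}, J. Geom. Anal. \textbf{9} (1999), 491--511.

\end{thebibliography}

\end{document}
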